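\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fan}{\operatorname{fan}}
\newcommand{\wh}{\operatorname{wh}}
\newcommand{\ind}[1]{D\langle #1\rangle}

\begin{document}
\title{DAG-width of digraphs without large fans or wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a digraph with no directed $k$-fan as a butterfly minor has
DAG-width at most $k$, which is sharp for every $k$. As the $k$-fan has a cycle
of length $k+1$, this strengthens the theorem of Bang-Jensen and Larsen that
DAG-width is at most circumference. The proof also gives sharp bounds for
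Kelly-width and directed tree-width, and completes the proof of a conjecture of
Kintali. We then exclude only the directed $k$-wheel, which contains the
$k$-fan, and prove that the DAG-width is at most $8k-10$. This is optimal up to
the constant factor. Finally we consider linkage problems in these classes.

\medskip\noindent{\bf Keywords:} DAG-width, circumference, butterfly minor, fan,
wheel, cops and robber game
\end{abstract}

\section{Introduction}

For standard notions we refer to \cite{BG}. Digraphs $D=(V,A)$ are finite and
loopless, and paths, walks and cycles are directed. We write $\ind{X}$ for the
subdigraph induced by $X$, and $[k]=\{1,\ldots,k\}$. The {\bf circumference} of
$D$ is the largest length of a cycle, or $1$ if $D$ is acyclic. The
{\bf boundary} $\partial X$ of $X\subseteq V$ consists of the vertices outside
$X$ that have an in-neighbour in $X$. For disjoint $S,Z\subseteq V$ let $R(S,Z)$
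be the set of vertices reachable from $S$ in $D-Z$. It contains $S$, and
$\partial R(S,Z)\subseteq Z$. For a path or cycle $P$ we abbreviate
$R(\{v\},V(P))$ to $R(v,P)$.

A {\bf butterfly minor} of $D$ is obtained from a subdigraph by repeatedly
contracting an arc that is the only arc leaving its tail or the only arc
entering its head. The {\bf $k$-fan} consists of a path $u_1\ldots u_k$, a vertex
$a$, the arcs $au_i$ for $i\in[k]$, and the arc $u_ka$. For $k\ge2$, adding the
arc $u_ku_1$ gives the {\bf $k$-wheel}.

Birmel\'e \cite{Bir} proved that a graph of circumference $l$ has tree-width at
most $l-1$; see also \cite{FL}. For digraphs of circumference $l$, Kintali
\cite{Kin} bounded DAG-width, Kelly-width and directed tree-width by $l+1$, and
conjectured that the right bounds are $l$, $l$ and $l-1$. Bang-Jensen and Larsen
\cite{BL} proved the bound $l$ for DAG-width. We know of no later improvement of
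their theorem, and of no proof of the other two parts of the conjecture.

In undirected graphs the excluded cycle has been replaced by larger minors. Liu
and Yoo \cite{LY} obtained the optimal tree-width bound for every excluded
apex-forest, fans included. They also showed that excluding the wheel with $k$
spokes gives tree-width at most $\max\{\frac32k-4,k-1\}$, improving on
\cite{RT,GHOR}. In digraphs, they showed in \cite{LYdeg} that large minimum
out-degree forces subdivisions of oriented wheels. The directed grid theorem
\cite{KK}, for which a polynomial bound is announced in \cite{CILNS}, bounds the
directed tree-width for many excluded butterfly minors. It does not bound the
DAG-width, which is unbounded already for directed tree-width one \cite{BDHKO}.

In this paper we replace the circumference by two smaller parameters.
\begin{itemize}
\item The {\bf fan number} $\fan(D)$ is the maximum of $|\partial R(v,P)|$ over
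all paths $P$ and all out-neighbours $v\notin V(P)$ of the last vertex of $P$.
\item The {\bf wheel number} $\wh(D)$ is the maximum of $|\partial R(v,C)|$ over
all cycles $C$ and all vertices $v\notin V(C)$ in the strong component of $C$.
\end{itemize}
An empty maximum is $0$. For circumference $l$ we have
$\wh(D)\le\fan(D)\le l-1$, and neither inequality can be reversed by any
function. Theorem \ref{fanthm} bounds the DAG-width by $\fan(D)+1$. It contains
the theorem of \cite{BL} and gives all of Kintali's conjecture. Theorem
\ref{wheelthm}, which takes most of the work, bounds the DAG-width by $8w-2$
whenever $\wh(D)\le w$ and $w\ge1$. To our knowledge no bound on the DAG-width in
terms of the wheel number was known before.

The proof of Theorem \ref{fanthm} uses depth-first search, as do
\cite{FL,Bir,Kin}, and the fan number is close to the feedback of a tree with
back edges, used in \cite{BGr} to study entanglement. The proof of Theorem
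\ref{wheelthm} takes from \cite{BL} the idea of keeping the cops on a cycle, and
from \cite{LY} the idea of choosing a path that leaves as large a region as
possible outside it.

\section{Width measures: definitions and tools}

We first recall the three measures, and then the game that we shall play.

\begin{definition}[\cite{BDHKO,Obd}]
A {\bf DAG-decomposition} of $D$ consists of an acyclic digraph $H$ and bags
$X_h\subseteq V$, $h\in V(H)$. Write $h\le h'$ if $H$ has a path from $h$ to $h'$,
and put $X_{\ge h}=\bigcup_{h'\ge h}X_{h'}$. We require:
\begin{itemize}
\item[(D1)] the bags cover $V$;
\item[(D2)] $X_h\cap X_{h''}\subseteq X_{h'}$ whenever $h\le h'\le h''$;
\item[(D3)] $\partial(X_{\ge h'}-X_h)\subseteq X_h\cap X_{h'}$ for every arc $hh'$,
and $\partial X_{\ge h}=\emptyset$ if $h$ has in-degree zero.
\end{itemize}
The {\bf DAG-width} of $D$ is the least possible size of a largest bag.
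\end{definition}

\begin{definition}[\cite{JRST}]
A set $S\subseteq V-Z$ is {\bf $Z$-normal} if every walk in $D-Z$ with both ends
in $S$ lies in $S$. An {\bf arboreal decomposition} consists of an out-tree, a
partition of $V$ into non-empty bags indexed by its nodes, and a guard
$Z_e\subseteq V$ for each of its arcs $e$, such that the union of the bags below
$e$ is $Z_e$-normal. Its width is at most $k$ if, at every node, the bag and the
guards of the incident arcs have at most $k+1$ vertices in their union. The
{\bf directed tree-width} is the least width of such a decomposition.
\end{definition}

For Kelly-width we only need the following characterization.

\begin{theorem}[\cite{HK}]\label{kelly}
$D$ has Kelly-width at most $k+1$ if and only if $V$ has a linear order such that
each vertex $v$ reaches at most $k$ later vertices by paths whose internal
vertices all precede $v$.
\end{theorem}

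A position of the {\bf cops and robber game} is a pair $(X,r)$, where $X$ is the
set of vertices occupied by cops and the robber is at $r\notin X$. Initially
$X=\emptyset$. In each move the cops announce a set $X'$, and the robber runs
along a path in $D-(X\cap X')$ to a vertex $r'\notin X'$. If he cannot, he is
caught. A strategy is {\bf robber-monotone} if $R(r',X')\subseteq R(r,X)$ in every
move. This condition concerns single moves and there are finitely many
positions, so it makes no difference whether the cops may use memory.

\begin{theorem}[\cite{BDHKO,Obd}]\label{game}
$D$ has DAG-width at most $k$ if and only if $k$ cops have a robber-monotone
winning strategy. The DAG-width of $D$ is the largest DAG-width of a strong
component. A digraph of DAG-width $k$ has directed tree-width at most $3k+1$.
\end{theorem}

A {\bf territory} is a set $T$ that contains the robber and no cop, and has a cop
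on every vertex of $\partial T$. Given a territory $T$ and $Y\subseteq T$, the cops
{\bf land on $Y$} by announcing $\partial T\cup Y$. The {\bf cost} of this move is
$|\partial T|+|Y|$.

\begin{lemma}\label{land}
When the cops land on $Y$, the robber runs inside $T$ and the move is
robber-monotone. Afterwards, every set $T'\subseteq T-Y$ that contains the robber
and satisfies $\partial T'\cap(T-Y)=\emptyset$ is a territory.
\end{lemma}

\begin{proof}
The cops on $\partial T$ stay. So the robber's run, and everything he can reach
after it, lies in $R(r,\partial T)$. This subset of $T$ contained no cop, so it
equals $R(r,X)$. Finally, $\partial T'\subseteq\partial T\cup Y$.
\end{proof}

\section{Digraphs with bounded fan number}

We begin by relating the two parameters to cycles and minors.

\begin{lemma}\label{param}
If $D$ has circumference $l$, then $\wh(D)\le\fan(D)\le l-1$. If
$\fan(D)\ge k\ge1$, then the $k$-fan is a butterfly minor of $D$. If
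$\wh(D)\ge k\ge2$, then so is the $k$-wheel.
\end{lemma}

\begin{proof}
Let $P,v$ be as in the definition of $\fan(D)$, and choose $k\ge1$ vertices
$u_1,\ldots,u_k$ of $\partial R(v,P)$, in their order on $P$. Follow $P$ from $u_1$
to its end, go to $v$, and return to $u_1$ through $R(v,P)$. This cycle has at
least $k+1$ vertices. Now keep only the path from $u_1$ along $P$ to $v$, an
out-tree rooted at $v$ spanning $R(v,P)$, and one arc from this tree to each $u_i$.
Every vertex other than $v,u_1,\ldots,u_k$ has in-degree one. Contracting the arcs
that enter these vertices gives the $k$-fan.

Let $C,v$ be as in the definition of $\wh(D)$. Take a path from $C$ to $v$ that
meets $C$ only in its first vertex $x$, and let $v'$ be its second vertex. Then
$\partial R(v,C)\subseteq\partial R(v',C)$. Deleting the arc of $C$ that leaves $x$
gives a path ending at $x$, so $\wh(D)\le\fan(D)$. If we keep all of $C$ in the
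construction above, we get the $k$-wheel.
\end{proof}

Every directed cycle has fan number $1$. The biorientation of a path together
with a vertex adjacent to all of it has fan number $|V|-1$. Its wheel number is
at most $2$, because the underlying graph has no $K_4$-minor.

\begin{theorem}\label{fanthm}
A digraph with fan number $f$ has DAG-width at most $f+1$, Kelly-width at most
$f+1$ and directed tree-width at most $f$. All three bounds are attained for
every $f$.
\end{theorem}

\begin{proof}
Perform a depth-first search of $D$. For $v\in V$, let $P_v$ be the path formed by
the proper ancestors of $v$ in the search forest. Let $E_v$ be the set of vertices
finished no later than $v$, and let $R_v$ be the set of vertices reachable from $v$
in $\ind{E_v}$. When $v$ is finished, all out-neighbours of finished vertices have
been discovered. Hence $\partial R_v\subseteq\partial E_v\subseteq V(P_v)$, and
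$R_v=R(v,P_v)$. So $|\partial R_v|\le f$, and
\[
X_v=\partial R_v\cup\{v\}
\]
has at most $f+1$ vertices. Note that $R_u\subseteq R_x$ if $x$ is an ancestor of $u$.

\smallskip\noindent{\bf DAG-width.}
Join $v$ to $u$ by an auxiliary arc if $R_u\subseteq R_v-v$ and
$\partial R_u\subseteq X_v$. These arcs form an acyclic digraph. We claim that the
sets $R_u$, over the auxiliary arcs $vu$, cover $R_v-v$. Given $y\in R_v-v$, let $u$
be the last finished vertex of $R_v-v$ with $y\in R_u$; the vertex $y$ itself is a
candidate. As $E_u\subseteq E_v-v$, we have $R_u\subseteq R_v-v$. A vertex
$x\in\partial R_u$ is a proper ancestor of $u$, so it is finished after $u$ and
$y\in R_x$. By the choice of $u$ we get $x\notin R_v-v$, and hence $x\in X_v$. This
proves the claim.

Let $H$ be the part of the auxiliary digraph reachable from the roots of the
search forest, with the bags $X_v$. Induction on $|R_v|$ and the claim give
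$X_{\ge v}=R_v\cup\partial R_v$. Every vertex lies in $R_\rho$ for its root $\rho$,
so (D1) holds. If $v<u\le y$ in $H$, then $R_u\subseteq R_v-v$ is disjoint from $X_v$.
Thus $X_v\cap X_y\subseteq\partial R_u\subseteq X_u$, which gives (D2). For an arc
$vu$ we have $X_{\ge u}-X_v=R_u$ and $\partial R_u\subseteq X_v\cap X_u$. A node of
in-degree zero is a root $\rho$ of the forest, and $\partial R_\rho=\emptyset$. So
(D3) holds.

\smallskip\noindent{\bf Kelly-width.}
Order $V$ by finishing time. The vertices counted for $v$ in Theorem \ref{kelly}
are exactly those of $\partial R_v$.

\smallskip\noindent{\bf Directed tree-width.}
Turn the forest into an out-tree by making the other roots children of the first
one. Give node $v$ the bag $\{v\}$, and give the arc entering $v$ the guard
$\partial R_v$. The bags below this arc form the set $T_v$ of descendants of $v$ in
the forest, $v$ included. A walk in $D-\partial R_v$ that starts in $T_v$ stays in
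$R_v$. The vertices of $R_v-T_v$ were finished before $v$ was discovered, so they
have no out-neighbour in $T_v$. Hence $T_v$ is $\partial R_v$-normal. If $u$ is a
child of $v$ in the forest, then
$\partial R_u\subseteq(R_v\cup\partial R_v)\cap V(P_u)\subseteq X_v$. The added arcs
have empty guards. So the width is at most $f$.

\smallskip
The complete digraph on $f+1$ vertices has fan number $f$ and attains all three
bounds.
\end{proof}

Lemma \ref{param} now gives two corollaries. The second is Kintali's conjecture,
whose first part is the theorem of \cite{BL}.

\begin{corollary}
A digraph without the $k$-fan as a butterfly minor has DAG-width at most $k$.\qed
\end{corollary}

\begin{corollary}\label{kintali}
A digraph of circumference $l$ has DAG-width at most $l$, Kelly-width at most $l$
and directed tree-width at most $l-1$.\qed
\end{corollary}

The algorithm in \cite{BL} enumerates cycles, so the exponent of its running time
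grows with $l$. Here it is enough to compute the sets $R_v$ and compare them in
pairs.

\begin{corollary}
A DAG-decomposition of width at most $\fan(D)+1$ with at most $|V|$ nodes can be
found in time $O(|V|^3)$.\qed
\end{corollary}

\section{Digraphs with bounded wheel number}

\begin{theorem}\label{wheelthm}
Let $w\ge1$. Every digraph with wheel number at most $w$ has DAG-width at most
$8w-2$.
\end{theorem}

By Theorem \ref{game} we may assume, until the proof is complete, that $D$ is
strong, $|V|\ge2$ and $\wh(D)\le w$.

The cops cannot occupy a whole cycle, as it may be long. They could try to occupy
only the at most $w$ vertices of the cycle that the robber reaches directly. But
he may run onto the cycle while they land, and then monotonicity forbids lifting
the cops he can reach. This kind of difficulty is studied in \cite{KKRS}, where it
is overcome in general at a quadratic cost. We avoid that loss by sweeping the
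cycle backwards and rerouting it as we go. Whenever the robber runs onto the
cycle, the cops placed there cut it into pieces between which he can only move
backwards. The next definition records this situation.

\begin{definition}
Let $C$ be a cycle that meets both $W\subseteq V$ and $V-W$. The maximal subpaths of
$C$ inside $W$ are its {\bf segments}. The pair $(W,C)$ is a {\bf frame} if
$\partial W\subseteq V(C)$ and the segments can be numbered $P_1,\ldots,P_m$ so that
$\ind{W}$ has no path from $P_a$ to $P_b$ with $a<b$.
\end{definition}

The following lemma is essentially the rerouting step of \cite{BL}.

\begin{lemma}\label{ear}
Let $C$ be a cycle, $r\notin V(C)$ and $W=R(r,C)$. Then $|\partial W|\le w$, and
$(W,C')$ is a frame for some cycle $C'$.
\end{lemma}

\begin{proof}
The inequality holds since $\wh(D)\le w$. Take a path $P$ from $C$ to $r$ that meets
$C$ only in its first vertex $x$, and let $e$ be its first vertex in $W$. From $e$ on,
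$P$ lies in $W$. As $D$ is strong, $\partial W\ne\emptyset$. Let $t$ be the first
vertex of $\partial W$ met when following $C$ from the successor of $x$. The subpath
$C[t,x]$, which is a single vertex if $t=x$, contains $\partial W$. In $\ind{W}$ the
vertex $e$ reaches $r$, and $r$ reaches an in-neighbour of $t$. So there is an
$(e,t)$-path $P'$ that lies in $W$ except for $t$. The cycle $C'=C[t,x]P[x,e]P'$
contains $\partial W$ and has just one segment.
\end{proof}

Now fix a frame $(W,C)$. A {\bf joint} of a segment with first vertex $e$ and last
vertex $f$ is a vertex that lies on every $(e,f)$-path of $\ind{W}$. In particular,
$e$ and $f$ are joints. List the joints as $c_1,\ldots,c_p$, taking those of $P_1$
first, then those of $P_2$, and so on, each time in their order on the segment.
Then
\begin{equation}\label{order}
\text{if $h<i<j$, every walk from $c_h$ to $c_j$ in $\ind{W}$ contains $c_i$.}
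\end{equation}
Indeed, if $c_h$ and $c_j$ lie on different segments, there is no such walk. If they
lie on the same segment, a walk avoiding $c_i$ extends along the segment to an
$(e,f)$-walk avoiding $c_i$.

Call $i\in[p-1]$ {\bf open} if $c_i$ and $c_{i+1}$ lie on the same segment and
$c_ic_{i+1}\notin A$. A {\bf route} for an open $i$ is a $(c_i,c_{i+1})$-path $Q$ in
$\ind{W}$. Its non-empty set of internal vertices is denoted by $Q^\circ$. Put
\[
L_i=R(\{c_1,\ldots,c_{i-1}\},\ \partial W\cup\{c_i\})\quad(i\in[p]),\qquad L_{p+1}=W.
\]
Thus $L_1=\emptyset$ and $L_i\subseteq W$. The symbol $c_{p+1}$ is to be ignored
wherever it appears. We shall often use that
\begin{equation}\label{trap}
\text{a path in $\ind{W-c_i}$ that meets $L_i$ stays in $L_i$ from then on.}
\end{equation}

\begin{lemma}\label{joints}
\begin{itemize}
\item[(a)] $L_i\subseteq L_{i+1}$, and $c_j\in L_i$ if and only if $j<i$.
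\item[(b)] Every route $Q$ for $i$ satisfies $Q^\circ\subseteq L_{i+1}-L_i-c_i$.
\item[(c)] Every open $i$ has two internally disjoint routes.
\end{itemize}
\end{lemma}

\begin{proof}
The second part of (a) follows from (\ref{order}). So $L_i$ avoids $c_{i+1}$, which
gives the first part. A vertex of $Q^\circ$ is reached from $c_i$ without using
$c_{i+1}$, so it lies in $L_{i+1}$. It reaches $c_{i+1}\notin L_i$ without using $c_i$,
so it is not in $L_i$. This proves (b).

If (c) fails, then by Menger's theorem some vertex $v$ is internal to all routes
for $i$. In particular $v$ lies on the segment, strictly between $c_i$ and $c_{i+1}$.
Let $e,f$ be the ends of this segment. Every $(e,f)$-path of $\ind{W}$ visits $c_i$
and $c_{i+1}$, and by (\ref{order}) it does so in this order. Hence it contains $v$.
So $v$ is a joint, a contradiction.
\end{proof}

By (a) and (b), routes contain no joints as internal vertices, and routes for
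different indices are internally disjoint. So we may choose any route for each
open $i$ and substitute it for $C[c_i,c_{i+1}]$, using the arc $c_ic_{i+1}$ between
all other consecutive joints of a segment. The result is a cycle, which we call a
{\bf rerouting}. It contains $V(C)-W$, and hence $\partial W$.

\begin{lemma}\label{twohubs}
If a rerouting $C^*$ uses the route $Q$, then
$|\partial R(Q^\circ,V(C^*)-Q^\circ)|\le2w-1$.
\end{lemma}

\begin{proof}
Let $Q$ be a route for $j$, and let $q'$ be its second vertex. We first find
internally disjoint routes $Q',Q''$ for $j$ such that $q'$ is the second vertex of
$Q'$. Take two internally disjoint routes. If $Q^\circ$ avoids both, use $Q$ and one
of them. Otherwise follow $Q$ to the first vertex of $Q^\circ$ on one of them and
continue along that one. Call the result $Q'$ and the other route $Q''$.

Let $q''$ be the second vertex of $Q''$. Let $C'$ and $C''$ be the reroutings obtained
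from $C^*$ by replacing $Q$ with $Q'$ and with $Q''$. Put $O=V(C^*)-Q^\circ$. For
$h\in\partial R(Q^\circ,O)$ there is a $(q',h)$-path that meets $O$ only in $h$.
Consider its last vertex that is internal to $Q'$ or $Q''$. If it lies on $Q'$, then
$h\in\partial R(q',C'')$. If it lies on $Q''$, then $h\in\partial R(q'',C')$. These two
sets have at most $w$ vertices each, and both contain $c_{j+1}$.
\end{proof}

\begin{lemma}\label{sweep}
Suppose that $W$ is a territory and $(W,C)$ is a frame with $|\partial W|\le4w-2$.
By landings of cost at most $8w-2$, the cops can catch the robber or obtain a
territory $W'\subsetneq W$ that belongs to a frame and has $|\partial W'|\le4w-2$.
\end{lemma}

\begin{proof}
Assume that the robber is not caught. The cops pass through levels
$i=p+1,p,\ldots,1$. At level $i$ they have chosen a route $Q_j$ for every open
$j\ge i$. Set $Q_j^\circ=\emptyset$ if $j$ is not open, and put
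\[
F_i=\bigcup_{j=i}^{p}\bigl(\{c_j\}\cup Q_j^\circ\bigr).
\]
By Lemma \ref{joints}, $F_i\cap L_i=\emptyset$ and $F_i-F_{i+1}\subseteq L_{i+1}$.
A {\bf source} at level $i$ is a set $S$ of one of two types:
\begin{itemize}
\item[(I)] a subset of $W-(F_i\cup L_i)$ with at most one vertex;
\item[(II)] the set $Q_j^\circ$ for an open $j\ge i$.
\end{itemize}
For a source $S$ put
\[
K_i(S)=R(S,\ \partial W\cup(F_i-S)),\qquad J_i(S)=(\partial K_i(S)\cap F_i)-c_i .
\]

\smallskip\noindent{\bf Claim.}
{\em We have $|J_i(S)|\le2w-1$. Moreover, a path from $S$ to $h\in J_i(S)$ whose
other vertices lie in $K_i(S)$ avoids $L_i$.}

\smallskip
Such a path lies in $W-c_i$ and ends outside $L_i$, so it avoids $L_i$ by
(\ref{trap}). Complete the chosen routes arbitrarily to a rerouting $C^*$. Since
$V(C^*)\cap W\subseteq F_i\cup L_i$, the path meets $V(C^*)-S$ only in $h$. Hence
$J_i(S)\subseteq\partial R(S,V(C^*)-S)$. This set has at most $w$ vertices in type (I),
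and at most $2w-1$ in type (II) by Lemma \ref{twohubs}. The claim follows.

\smallskip\noindent{\bf The invariant.}
At level $i$ the cops have a source $S$ and a set $G\subseteq S$ such that
\[
T_i=L_i\cup(K_i(S)-G)
\]
is a territory. In type (I), $G=\emptyset$. In type (II), with $S=Q_j^\circ$, we have
$|G|\le2w-1$ and
\begin{equation}\label{back}
\begin{gathered}
\text{$\ind{L_{j+1}-c_j-G}$ has no path from a component}\\
\text{of $Q_j-\{c_j,c_{j+1}\}-G$ to a later one along $Q_j$.}
\end{gathered}
\end{equation}
Note that $T_i$ is disjoint from $G\cup(F_i-S)$, and that
\begin{equation}\label{bdry}
\partial T_i\subseteq\partial W\cup\{c_i\}\cup G\cup J_i(S).
\end{equation}
At level $p+1$ take $S=G=\emptyset$, so that $T_{p+1}=W$. The cops pass from level
$i+1$ to level $i$ by two landings.

\smallskip\noindent{\bf First landing.}
They land on $c_i\in L_{i+1}$. By (\ref{bdry}) and the claim, the cost is at most
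\[
(4w-2)+2+(2w-1)+(2w-1)=8w-2.
\]
Let $r$ be the robber's new vertex. If $r\in L_{i+1}-L_i$, they {\bf reset} $(S,G)$
to $(\{r\},\emptyset)$ and put $T'=L_{i+1}-c_i$. Otherwise they keep $(S,G)$ and put
$T'=T_{i+1}-c_i$. In both cases $T'$ is a territory by Lemma \ref{land}; after a
reset this is because $\partial T'\subseteq\partial W\cup\{c_i,c_{i+1}\}$. With the
current $S$, define
\[
Z=\partial W\cup(F_{i+1}-S)\cup\{c_i\},\qquad K'=R(S,Z).
\]
In both cases $T'$ contains $L_{i+1}-c_i$ and $K'-G$, and is disjoint from $Z\cup G$.

We also have $r\in L_i\cup K'$. This is clear after a reset or if $r\in L_i$. In the
remaining case $r\in K_{i+1}(S)-L_{i+1}$. By (\ref{trap}), a path from $S$ to $r$ inside
$K_{i+1}(S)$ avoids $L_{i+1}$. So it avoids $c_i$, and $r\in K'$.

\smallskip\noindent{\bf Second landing.}
Suppose that $i$ is open. As $S$ has at most one vertex in $L_{i+1}$, Lemma
\ref{joints} gives a route for $i$ that avoids $S$. Among all such routes the cops
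choose $Q_i$ so that $|K_i(S)|$ is maximum. Whether or not $i$ is open, $S$ is now a
source at level $i$. The cops land on
\[
B=\partial K_i(S)\cap Q_i^\circ\subseteq J_i(S),
\]
which is a subset of $T'$, possibly empty. If there was no reset, then
$J_{i+1}(S)\subseteq J_i(S)$, because the paths in the claim at level $i+1$ avoid
$L_{i+1}\supseteq F_i-F_{i+1}$. With or without a reset we therefore have
\[
\partial T'\cup B\subseteq\partial W\cup\{c_i,c_{i+1}\}\cup G\cup J_i(S),
\]
and the cost is again at most $8w-2$. The robber runs inside $T'$, which is disjoint
from $Z\supseteq\partial(L_i\cup K')$. So he ends at a vertex $r'\in L_i\cup K'$ with
$r'\notin B\cup G$.

\smallskip\noindent{\bf Case 1:} $r'\in L_i\cup K_i(S)$.
The cops keep $(S,G)$. The set $T_i$ contains $r'$ and lies in $T'-B$, and
$\partial T_i\subseteq Z\cup G\cup B$. By Lemma \ref{land} it is a territory, so the
invariant holds.

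\smallskip\noindent{\bf Case 2:} $r'\in K'-K_i(S)$ and $r'\notin L_i$.
A path from $S$ to $r'$ inside $K'$ must meet $Q_i^\circ$, so $i$ is open. After its
last vertex in $Q_i^\circ$ the path stays in $L_{i+1}-c_i$, by (\ref{trap}), and so
avoids $F_i$. Hence $r'\in K_i(Q_i^\circ)$. The cops take $(Q_i^\circ,B)$ as their
new pair. The set $T_i=L_i\cup(K_i(Q_i^\circ)-B)$ contains $r'$ and lies in
$L_{i+1}-c_i-B\subseteq T'-B$. Its boundary lies in
$\partial W\cup\{c_i,c_{i+1}\}\cup B$. So $T_i$ is a territory, and $|B|\le2w-1$ by the
claim.

It remains to check (\ref{back}) for the new pair. Let $K=K_i(S)$, where $S$ is still
the source used to choose $Q_i$. If (\ref{back}) fails, then $\ind{L_{i+1}-c_i-B}$
contains a path $P$ from some $u\in Q_i^\circ$ to a later $v\in Q_i^\circ$ such that $P$
has no internal vertex on $Q_i$, and some $b\in B$ lies between $u$ and $v$ on $Q_i$.
The internal vertices of $P$ avoid $F_i$. If one of them were in $K$, so would be all
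subsequent ones, and then $v\in\partial K\cap Q_i^\circ=B$, which is false. As
$u,v\notin K$, the path $P$ avoids $K$. Replacing $Q_i[u,v]$ by $P$ thus gives a route
that avoids $K\cup\{b\}$, and in particular $S$. With this route in place of $Q_i$,
the set $K_i(S)$ would contain $K$, and also $b$, since $b$ has an in-neighbour in $K$.
This contradicts the choice of $Q_i$.

\smallskip\noindent{\bf The last level.}
At level $1$ the chosen routes form a rerouting $C^*$ with $V(C^*)\cap W=F_1$. Since
$L_1=\emptyset$ and $\partial W\subseteq V(C^*)$, we have
\[
T_1=R(S,V(C^*)-S)-G\subseteq W-c_1,\qquad\partial T_1\subseteq V(C^*).
\]
If $T_1$ avoids $C^*$, let $r$ be the robber's vertex and take
$W'=R(r,C^*)\subseteq T_1$. This is a territory, and Lemma \ref{ear} applies to it.

Otherwise $S=Q_j^\circ$ is of type (II) and $T_1\cap V(C^*)=Q_j^\circ-G$. By
(\ref{trap}), $T_1\subseteq L_{j+1}-c_j-G$. So (\ref{back}) shows that $(T_1,C^*)$ is a
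frame, with the segments numbered along $Q_j$. Lemma \ref{twohubs} gives
$|\partial T_1|\le|G|+2w-1\le4w-2$, and we take $W'=T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wheelthm}]
Initially $V$ is a territory. The cops land on a vertex $x$. Then $W=V-x$ is a
territory with $\partial W=\{x\}$, and it forms a frame with any cycle through $x$.
Now they apply Lemma \ref{sweep} repeatedly. The territory shrinks each time, so the
robber is caught. They use at most $8w-2$ cops, and the strategy is robber-monotone
by Lemma \ref{land}. Theorem \ref{game} completes the proof.
\end{proof}

Together with Lemma \ref{param} and Theorem \ref{game}, this gives the following.

\begin{corollary}
Let $k\ge2$. A digraph without the $k$-wheel as a butterfly minor has DAG-width at
most $8k-10$ and directed tree-width at most $24k-29$.\qed
\end{corollary}

The complete digraph on $k$ vertices has DAG-width $k$ and is too small to contain
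the $k$-wheel. So the linear order of growth cannot be improved.

\section{Linkings in digraphs with bounded wheel number}

Given $k$ pairs $(s_i,t_i)$, the {\bf $k$-linkage problem} asks for vertex-disjoint
$(s_i,t_i)$-paths. The {\bf weak $k$-linkage problem} asks for arc-disjoint ones, and
allows parallel arcs and coinciding terminals. For fixed $k$, the first problem is
polynomial on digraphs of bounded directed tree-width \cite{JRST}. The complexity of
the second for bounded circumference was left open in \cite{BL}. The next result
covers that case. The reduction in its proof is a simple one and may be folklore.

\begin{theorem}
For fixed $k$ and $w$, both problems are solvable in polynomial time on digraphs with
wheel number at most $w$.
\end{theorem}

\begin{proof}
By Theorems \ref{wheelthm} and \ref{game}, the directed tree-width $d$ of $D$ is
bounded. This settles the first problem. For the second, discard pairs with
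$s_i=t_i$. Build $D^*$ by taking copies $v^1,\ldots,v^k$ of each vertex $v$ and, for
each arc $a=uv$, a vertex $x_a$ with arcs $u^ix_a$ and $x_av^i$ for all $i\in[k]$.
Arc-disjoint paths in $D$ give disjoint $(s_i^i,t_i^i)$-paths in $D^*$, if the $i$th
path uses the $i$th copies. Conversely, disjoint paths in $D^*$ project to
arc-disjoint trails in $D$, and these contain the required paths.

In an arboreal decomposition of $D$ of width $d$, replace each vertex by its copies
in all bags and guards. For each arc $a=uv$, attach a leaf with bag $\{x_a\}$ to the
node whose bag contains $v$, guarded by the copies of $v$. A $Z$-normal set $S$ turns
into the set of copies of $S$ together with the vertices $x_a$ for which $a$ has its
head in $S$. Projecting walks to $D$ shows that this set is normal for the copies of
$Z$. So $D^*$ has directed tree-width at most $k(d+1)$, and \cite{JRST} applies.
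\end{proof}

\section{Concluding remarks}

The bound $l$ on the DAG-width in Corollary \ref{kintali} cannot be lowered by
forbidding short cycles. The following example is modelled on the trees with back
arcs in \cite{BDHKO}.

\begin{theorem}
For every $l\ge2$ there is a digraph of DAG-width $l$ in which every cycle has length
exactly $l$.
\end{theorem}

\begin{proof}
Take the complete $l$-ary out-tree whose leaves have depth $2l-3$. From each vertex of
depth at least $l-1$ add a back arc to its ancestor $l-1$ levels higher. The subtree
rooted at $x$ can be entered only by the tree arc into $x$. So a cycle that uses a back
arc into $x$ lies in this subtree. Hence every cycle has exactly one back arc and has
length $l$.

Against $l-1$ cops, the robber stays at a vertex $v$ of depth $l-1$ whose subtree
contains no cop. He need not move if $X'\subseteq X$. Otherwise $|X\cap X'|\le l-2$, so
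some proper ancestor $x$ of $v$ is not in $X\cap X'$. He reaches $x$ by a back arc from
the subtree of $v$. One of the $l$ children of $x$ has a subtree disjoint from $X'$, and
he descends in it to depth $l-1$. So the DAG-width is at least $l$, and Corollary
\ref{kintali} gives equality.
\end{proof}

We do not know the best constant in Theorem \ref{wheelthm}. For symmetric digraphs
the bound of \cite{LY} is better than ours, and even there the following is open.

\begin{problem}
Does every digraph with wheel number $w\ge1$ have DAG-width at most $w+1$?
\end{problem}

DAG-width is not preserved when all arcs are reversed \cite{BDHKO}, and our proofs
depend on the direction of the spokes.

\begin{problem}
Do digraphs that exclude the converse of the $k$-wheel as a butterfly minor have
DAG-width $O(k)$?
\end{problem}

\end{document}
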